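```latex
\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Stable solutions to $p$-Laplacian type equations\\
beyond the range $n<5p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns stable regular solutions of
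\[
-\dv\bigl((A(x)\nabla u\cdot\nabla u)^{p/2-1}A(x)\nabla u\bigr)=f(u)
\qquad\text{in }B_1\subset\R^n .
\]
For $f\ge0$ and Lipschitz $A$, an interior H\"older estimate is known when
$n<\min\{p+4p/(p-1),5p\}$. We show that $5p$ can be replaced by $5p+\delta$
for an absolute constant $\delta>0$. In particular, the estimate holds in
the optimal range $n<p+4p/(p-1)$ for every $p>2-\delta/5$; previously this
was known only for $p\ge2$. When $A\in C^{1,1}$ we also remove the sign
condition on $f$, in the same range except for $n=10$, $p<2$. Examples show
that neither the Lipschitz assumption nor the $C^{1,1}$ assumption can be
weakened in the H\"older scale.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $p>1$, and write $B_r\subset\R^n$ for the ball of radius $r$ about the
origin. Our subject is the equation
\begin{equation}\label{pde}
-\dv\bigl((A(x)\nabla u\cdot\nabla u)^{\frac p2-1}A(x)\nabla u\bigr)=f(u)
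\qquad\text{in }B_1,
\end{equation}
where $f\in C^1(\R)$ and $A$ is a locally Lipschitz field of symmetric
matrices with $\lambda I\le A\le\Lambda I$, $\lambda>0$. The case
$A\equiv I$ is $-\Delta_pu=f(u)$. Solutions are critical points of
\[
\int\bigl\{\cF(x,\nabla u)-F(u)\bigr\}\,dx,
\qquad \cF(x,z)=\frac1p\bigl(A(x)z\cdot z\bigr)^{p/2},\qquad F'=f .
\]

\subsection{Setting, stability, and earlier results}

We use the solution class of \cite{cms,luo}. A \textbf{regular solution}
is a weak solution $u\in W^{1,p}(B_1)$ with $f(u)\in L^\infty(B_1)$. By
\cite[Section~1.1 and Theorem~A.1]{luo}, such a solution is $C^1$, it is
$W^{2,2}_\loc$ in the open set $\Omega_u=\{\nabla u\ne0\}$, and
\begin{equation}\label{qualitative}
\int_{K\cap\Omega_u}|\nabla u|^{p-2}|D^2u|^2\,dx<\infty
\quad(K\Subset B_1),
\qquad u\in W^{2,p}_\loc(B_1)\ \text{ if }p\le2 .
\end{equation}
Put $\cA=\cF_{zz}(x,\nabla u)$ and
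\[
Q(\xi,\psi)=\int\bigl\{\cA\nabla\xi\cdot\nabla\psi-f'(u)\xi\psi\bigr\}\,dx,
\]
where for $p\ne2$ the first term is integrated over $\Omega_u$. The
solution is \textbf{stable} if $Q(\xi,\xi)\ge0$ for all
$\xi\in\mathcal T_u$. For $p\ge2$, $\mathcal T_u$ is the completion of
$C_c^1(B_1)$ in the norm
\begin{equation}\label{norm}
\Bigl(\int\bigl\{\xi^2+|\nabla u|^{p-2}|\nabla\xi|^2\bigr\}\,dx\Bigr)^{1/2}.
\end{equation}
For $p<2$, it consists of the functions in $W_0^{1,2}(B_1)$ for which this
norm is finite.

Stable solutions are expected to satisfy interior bounds independent of
$f$ exactly when
\begin{equation}\label{optimal}
n<p+\frac{4p}{p-1}.
\end{equation}
The exponential nonlinearity shows that \eqref{optimal} is necessary
\cite{gpp}, and Cabr\'e, Capella, and Sanch\'on \cite{ccs} proved that it is
sufficient for radial solutions. Without symmetry, and for $f\ge0$, the
case $p=2$ was settled by Cabr\'e, Figalli, Ros-Oton, and Serra \cite{cfrs}
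and extended to variable coefficients by Erneta \cite{erneta}. For general
$p$, the following result is due to Cabr\'e, Miraglio, and Sanch\'on
\cite{cms} when $A\equiv I$, and to Luo in the form stated.

\begin{known}[Luo {\cite[Theorem~1.1]{luo}}]
Let $u$ be a stable regular solution of \eqref{pde} with $f\ge0$. In every
dimension,
\begin{equation}\label{luo-energy}
\|\nabla u\|_{L^p(B_{1/2})}\le C\|u\|_{L^1(B_1)},
\end{equation}
where $C$ depends only on $n,p,\lambda,\Lambda$ and
$\|DA\|_{L^\infty(B_{3/4})}$. If
\begin{equation}\label{old-range}
n<\min\Bigl\{p+\frac{4p}{p-1},\,5p\Bigr\},
\end{equation}
then also $\|u\|_{C^\alpha(B_{1/16})}\le C\|u\|_{L^1(B_1)}$ for some
$\alpha=\alpha(n,p,\lambda,\Lambda)>0$.
\end{known}

Conditions \eqref{optimal} and \eqref{old-range} agree for $p\ge2$. For
every $p<2$ they differ, since the first allows $n=10$ and the second does
not. Closing this gap is posed as an open problem in \cite{cms} and in
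\cite[Section~3.5.2]{cabre-survey}. For extremal solutions with convex $f$
there is a further nonoptimal range, due to Sanch\'on, which exceeds $5p$
when $p<7/4$; see the introduction of \cite{cms}.

A second question in \cite{cms} is whether $f\ge0$ is needed. For the
Laplacian it is not. Peng, Zhang, and Zhou \cite{pzz5} showed this for
$n\le5$, and the full range was reached recently.

\begin{known}[Huang--Zhou--Zou {\cite[Theorem~1.2]{hzz}}]
Let $2\le n\le9$, and let $u\in C^2(B_1)$ be a stable solution of
$-\Delta u=f(u)$ with $f$ locally Lipschitz. Then
$[u]_{C^\alpha(B_{1/2})}\le C\|\nabla u\|_{L^2(B_{3/4})}$, where $\alpha>0$
and $C$ depend only on $n$.
\end{known}

\subsection{Main results}

Our first theorem enlarges \eqref{old-range} under the hypotheses of
\cite{luo}.

\begin{theorem}[Nonnegative nonlinearities]\label{thm:main}
There is an absolute constant $\delta\in(0,1)$ with the following property.
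Let $p>1$ and
\begin{equation}\label{new-range}
n<\min\Bigl\{p+\frac{4p}{p-1},\,5p+\delta\Bigr\}.
\end{equation}
Let $u$ be a stable regular solution of \eqref{pde} with $f\ge0$, and put
$L=\|DA\|_{L^\infty(B_{3/4})}$. Then
\[
\|u\|_{C^\alpha(B_{1/2})}\le C\|u\|_{L^1(B_1)},
\qquad
\int_{B_r(y)}|\nabla u|^p\,dx\le Cr^{n-p+p\alpha}\|u\|_{L^1(B_1)}^p
\]
for $y\in B_{1/2}$ and $0<r\le1/8$. Here $\alpha=\alpha(n,p)\in(0,1)$ and
$C=C(n,p,\lambda,\Lambda,L)$. In particular, if $p>2-\delta/5$, these
estimates hold in the whole optimal range \eqref{optimal}.
\end{theorem}

The new cases are $(n-\delta)/5<p\le n/5$ for $6\le n\le9$, and
$2-\delta/5<p<2$ for $n=10$. They are new also for $A\equiv I$. In
dimension ten the estimate is false at $p=2$, so that case is not a
perturbation of a known estimate.

\begin{theorem}[Nonlinearities of arbitrary sign]\label{thm:sign}
Assume \eqref{new-range}, and if $p<2$ assume also $n\le9$. Let $u$ be a
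stable regular solution of \eqref{pde} with any $f\in C^1(\R)$, and suppose
that $L=\|DA\|_{L^\infty(B_{3/4})}+\|D^2A\|_{L^\infty(B_{3/4})}$ is finite.
Then
\[
[u]_{C^\alpha(B_{1/2})}\le C\|\nabla u\|_{L^p(B_{3/4})},
\]
with $\alpha=\alpha(n,p)\in(0,1)$ and $C=C(n,p,\lambda,\Lambda,L)$.
\end{theorem}

For $p\ge2$ this covers the optimal range \eqref{optimal}. The next result
shows that the assumptions on $A$ in both theorems are sharp.

\begin{theorem}[Sharpness of the coefficient assumptions]\label{thm:examples}
Let $1<p<n$. There are smooth data $A_j,f_j$ and stable regular solutions
$u_j$ of the corresponding equations \eqref{pde} such that
\[
\sup_j\|u_j\|_{W^{1,p}(B_1)}<\infty,\qquad u_j(0)\to\infty .
\]
Either one of the following can be arranged in addition:
\begin{enumerate}
\item[\rm(i)] $f_j\ge0$, and $A_j\to I$ in $C^{0,\beta}(\overline{B_1})$
for every $\beta<1$;
\item[\rm(ii)] $A_j\to I$ in $C^{1,\beta}(\overline{B_1})$ for every
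$\beta<1$.
\end{enumerate}
\end{theorem}

By (ii), the sign condition cannot be dropped for Lipschitz coefficients.
We do not settle the whole range \eqref{optimal}. The constant $\delta$
comes from compactness and is not explicit, and the cases
$5p+\delta\le n<p+4p/(p-1)$ remain open.

\subsection{Ideas of the proof}

Write $r=|x|$, $w=x\cdot\nabla u$, $a=n-p$, and
$\mu=u_r^2/|\nabla u|^2\in[0,1]$. As in \cite{cfrs,cms,luo}, we start from
the test function $\xi=r^{-a/2}w$. Up to cutoff and coefficient errors,
\begin{equation}\label{G}
Q(\xi,\xi)+\int r^{-a}|\nabla u|^pG(\mu)\,dx=0,
\qquad
G(\mu)=\frac a4\,\mu\bigl(5p-n+(2-p)a\mu\bigr).
\end{equation}
Those papers discard $Q(\xi,\xi)$, and we keep it. If the scaled energy
does not decay and $G$ is almost nonnegative, then at most scales $\xi$
almost solves the linearized equation. This is a second equation for $u$.

When $G>0$ on $(0,1]$, the radial derivative is also small at most scales,
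and Section~\ref{sec:cone} shows that the two facts together force the
energy to vanish. Several ingredients here are due to Huang, Zhou, and Zou
\cite{hzz} for the Laplacian: the approximate equation obtained from
stability, the $W^{1,1}$ bound for the function $P$ in \eqref{P}, and the
use of the weak $(1,1)$ estimate and of the field $|\nabla u|\nabla u$. For
general $p$, we exclude concentration by differentiating $P$ along the
level sets of $u$, and conclude with a Bochner type identity. The argument
allows $p$ to vary, which gives the new cases with $n\le9$.

For $n=10$ and $p$ close to $2$, we have
$G(\mu)\approx2(2-p)\mu(8\mu-5)$. This is small and changes sign, but it is
positive near $\mu=1$. So it suffices to show that $u$ is almost radial at
most scales. In the limit $p\to2$, the second equation becomes the wave
equation
\[
3u_{tt}=\Delta_\theta u,\qquad t=\log r,\quad\theta=x/r\in\Sph^9 .
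\]
The original equation leaves a quadratic constraint on $\nabla u$ which does
not involve $f$. Waves on the sphere have no three-wave resonances, and
for this reason no nonradial wave can meet the constraint.

\subsection{Organization of the paper}

Section~\ref{sec:energy} proves the precise form of \eqref{G}.
Sections~\ref{sec:cone} and~\ref{sec:ten} contain the two rigidity results.
Theorems~\ref{thm:main} and~\ref{thm:sign} are deduced in
Section~\ref{sec:interior}, and Theorem~\ref{thm:examples} is proved in
Section~\ref{sec:examples}.

\section{Weighted energy identities}\label{sec:energy}

In this section we compute $Q$ on test functions of the form
$|\nabla u|\phi$ and derive the basic dyadic inequality. We assume
$1<p<n$ and put $a=n-p$. Constants depend only on $n$ and $p$, and are
locally uniform in $p\in(1,n)$.

In Sections~\ref{sec:energy}--\ref{sec:ten} and
Proposition~\ref{prop:decay}, stability is required only for $W^{1,2}$ test
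functions with compact support in $\Omega_u$. Such a solution is called
\textbf{normalized in $B_R$} if
\[
A(0)=I,\qquad |DA|\le\varepsilon:=\frac1{2R}\quad\text{in }B_R,
\]
and either $f\ge0$ (\textbf{type I}) or $|D^2A|\le\varepsilon^2$ in $B_R$
(\textbf{type II}). Here $|DA|$ is the largest operator norm of a derivative
of $A$ in a unit direction, so $|A-I|\le\varepsilon r\le1/2$. Each type is
preserved by dilations, by restriction to smaller concentric balls, and by
multiplying $u$ by a positive constant, with $f$ rescaled accordingly.

Set $q=|\nabla u|$, $W=q^p$, $w=x\cdot\nabla u$, and, in $\Omega_u$,
\[
\nu=\frac{\nabla u}q,\quad H=\dv\nu,\quad b=\partial_\nu\nu,\quad
s=x\cdot\nu,\quad x^\top=x-s\nu,\quad \cB=I+(p-2)\nu\otimes\nu .
\]
Thus $w=qs$ and $\mu=s^2/r^2$. Expressions containing $\nu$ are extended by
zero outside $\Omega_u$. We write $(D\nu)_{ki}=\partial_i\nu_k$ and sum over
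repeated indices. We have $b\cdot\nu=0$, and there is a symmetric matrix
$S$ with $S\nu=0$ and $\tr S=H$ such that
\begin{equation}\label{kinematics}
\begin{gathered}
D^2u=q(S+b\otimes\nu+\nu\otimes b)+u_{\nu\nu}\,\nu\otimes\nu,\qquad
D\nu=S+b\otimes\nu,\\
\nabla W=pWb+(\partial_\nu W)\nu,\qquad \partial_\nu s=1+x\cdot b .
\end{gathered}
\end{equation}
Since $\dv x^\top=n-\partial_\nu s-Hs$, it follows that
\begin{equation}\label{tangential}
\dv(Wx^\top)=W\bigl(a+(p-1)\partial_\nu s-Hs\bigr).
\end{equation}

A function $\phi$ is \textbf{admissible} if $\phi(x)=h(x,\nu(x))$, where
$h$ is Lipschitz with compact support in $B_R\times\Sph^{n-1}$. We put
$\|\phi\|_*=\sup|h|+\operatorname{Lip}h$, and say that $\phi$ is supported
in $U$ if $h$ has compact support in $U\times\Sph^{n-1}$. Fix a smooth
$\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. By \eqref{qualitative},
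\[
q^p|\nabla\chi(q/\kappa)|^2\le Cq^{p-2}|D^2u|^2\mathbf 1_{\{\kappa<q<2\kappa\}}
\longrightarrow0\quad\text{in }L^1_\loc\text{ as }\kappa\downarrow0 .
\]
Hence $q\phi\,\chi(q/\kappa)\to q\phi$ in the norm \eqref{norm}, and
$W\phi\,\chi(q/\kappa)\to W\phi$ in $W^{1,1}$. So $Q$ is nonnegative on the
space of functions $q\phi$, and the critical set contributes nothing when
we integrate $W\phi$ by parts. Finally, let
\[
m=W(\varepsilon+|D\nu|)+|\nabla W|\quad\text{(type I)},\qquad
m=W(\varepsilon+|D\nu|)\quad\text{(type II)}.
\]

\begin{lemma}\label{lem:master}
Let $u$ be normalized in $B_R$, and let $\phi$ and the components $X^k$ of
a vector field $X$ be admissible. Then
\begin{equation}\label{master}
\Bigl|Q(X\cdot\nabla u,q\phi)
-\int q^2\cA\nabla X^k\cdot(\nu_k\nabla\phi-\phi\nabla\nu_k)\Bigr|
\le C\varepsilon\int\bigl\{W|D(\phi X)|+m|\phi X|\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
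Let $Z^k=\cF_{zx_k}(x,\nu)$, so that $|Z^k|\le C\varepsilon$.
Differentiating \eqref{pde} in $\Omega_u$ gives
\[
\int(\cA\nabla u_k+q^{p-1}Z^k)\cdot\nabla\psi=\int f'(u)u_k\psi .
\]
By the approximation above we may take $\psi=q\phi X^k$. We sum over $k$
and use the result to eliminate $f'(u)$ from $Q(X^ku_k,q\phi)$. Since
$u_k\nabla(q\phi)-q\phi\nabla u_k=q^2(\nu_k\nabla\phi-\phi\nabla\nu_k)$,
the difference on the left of \eqref{master} equals
\[
-\int q^{p-1}Z^k\cdot\nabla(q\phi X^k)
=-\int WZ^k\cdot\nabla(\phi X^k)-\frac1p\int\phi X^kZ^k\cdot\nabla W .
\]
For type I this gives the claim at once. For type II we have
$|DZ^k|\le C\varepsilon(\varepsilon+|D\nu|)$, and we integrate the last
term by parts.
\end{proof}

Note that $|q^2\cA-W\cB|\le C\varepsilon rW$. So $q^2\cA$ may be replaced by
$W\cB$ in \eqref{master} if the right side is replaced by $C\cE(X,\phi)$,
where
\[
\cE(X,\phi)=\varepsilon\int\bigl\{rW|DX|(|\nabla\phi|+|\phi||D\nu|)
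+W|D(\phi X)|+m|\phi X|\bigr\}.
\]
We take $X=\tilde\phi\nu$ with $\tilde\phi$ admissible, and then $X=\eta x$
with $\eta=\eta(x)$ Lipschitz and compactly supported. Using
$\nu_k\nabla\nu_k=0$ and $x_k\nabla\nu_k=\nabla s-\nu$, we obtain
\begin{align}
Q(q\tilde\phi,q\phi)&=\int W\bigl\{\cB\nabla\tilde\phi\cdot\nabla\phi
-\tilde\phi\phi\,\cB\nabla\nu_k\cdot\nabla\nu_k\bigr\}
+O(\cE(\tilde\phi\nu,\phi)),\label{normal}\\
Q(w\eta,q\phi)&=\int W\bigl\{(p-1)\partial_\nu(\eta\phi)-H\eta\phi
+\cB\nabla\eta\cdot(s\nabla\phi-\phi\nabla s)\bigr\}
+O(\cE(\eta x,\phi)).\label{dilation}
\end{align}

The next lemma contains a version of the Sternberg--Zumbrun inequality
(see \cite{fsv} for its quasilinear form). For type I, \eqref{local} is
essentially \cite[Theorem~3.1 and Corollary~3.2]{luo}.

\begin{lemma}\label{lem:local}
Let $u$ be normalized in $B_R$. The function
\begin{equation}\label{P}
P=F(u)+(p-1)\cF(x,\nabla u)=F(u)+\fr\! W\,(A\nu\cdot\nu)^{p/2}
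\end{equation}
belongs to $W^{1,1}_\loc$, and $|\nabla P|\le CW(\varepsilon+|D\nu|)$. For
$0<\rho\le R/2$,
\begin{equation}\label{local}
\rho^2\int_{B_\rho}W|D\nu|^2+\rho\int_{B_\rho}m\le C\int_{B_{2\rho}}W .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kinematics}, the equation in $\Omega_u$ reads
\begin{equation}\label{normal-eq}
-f(u)=(p-1)(A\nu\cdot\nu)^{p/2}q^{p-2}u_{\nu\nu}
+O\bigl(q^{p-1}(\varepsilon+|D\nu|)\bigr).
\end{equation}
Differentiating \eqref{P} gives
\[
\nabla P=\bigl\{f(u)+(p-1)(A\nu\cdot\nu)^{p/2}q^{p-2}u_{\nu\nu}\bigr\}\nabla u
+O\bigl(W(\varepsilon+|D\nu|)\bigr),
\]
and the bound for $\nabla P$ follows.

Let $\zeta\in C_c^\infty(B_{2\rho})$ with $0\le\zeta\le1$, $\zeta=1$ on
$B_\rho$, and $|\nabla\zeta|\le C/\rho$. For type I, \eqref{normal-eq} gives
$u_{\nu\nu}\le Cq(\varepsilon+|D\nu|)$. Therefore
\begin{equation}\label{one-sided}
|\nabla W|\le-\partial_\nu W+CW(\varepsilon+|D\nu|),\qquad
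|D^2u|\le-\Delta u+Cq(\varepsilon+|D\nu|)
\end{equation}
in $\Omega_u$. Since $-\int\zeta^2\partial_\nu W=\int W\dv(\zeta^2\nu)$ and
$\varepsilon\le1/\rho$, we get
\[
\int m\zeta^2\le C\int W|D\nu|\zeta^2+\frac C\rho\int_{B_{2\rho}}W .
\]
For type II this inequality is trivial. Next, \eqref{master} with
$X=\zeta\nu$ and $\phi=\zeta$, together with stability and ellipticity,
yields
\[
\int W|D\nu|^2\zeta^2\le\frac C{\rho^2}\int_{B_{2\rho}}W
+\frac C\rho\int m\zeta^2 .
\]
The last two inequalities and Young's inequality prove \eqref{local}.
\end{proof}

Define the scale invariant energy
\[
E(u,\rho)=\rho^{-a}\int_{B_\rho}W,\qquad D_i=E(u,2^{-i}).
\]
Fix $\zeta\in C_c^\infty(B_{1/2})$ equal to one on $B_{1/4}$. For $N\ge2$
put
\[
\eta_N=\zeta\,\max\{r,2^{-N}\}^{-a/2},\qquad
T_N=B_{1/4}\setminus\overline{B_{2^{-N}}}.
\]
A weight truncated in this way was used for the Laplacian in \cite{pzz10}.

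\begin{lemma}\label{lem:dyadic}
Let $u$ be normalized in $B_1$, let $G$ be as in \eqref{G}, and put
$\tau=\max_{[0,1]}(-G)\ge0$. Then
\begin{equation}\label{dyadic}
Q(w\eta_N,w\eta_N)+aD_N+\int_{T_N}r^{-a}WG(\mu)
\le C\sum_{i=0}^{N-1}2^{-i}D_i\qquad(N\ge2),
\end{equation}
and
\begin{equation}\label{growth}
D_N\le Ce^{C\tau N}D_0\qquad(N\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Take $\eta=\eta_N$ and $\phi=s\eta$ in \eqref{dilation}. By
\eqref{tangential}, tested with $\eta^2$, the main term is
\begin{align*}
&\int W\bigl\{(p-1)\partial_\nu(s\eta^2)-Hs\eta^2
+s^2\cB\nabla\eta\cdot\nabla\eta\bigr\}\\
&\qquad=\int W\bigl\{s^2\cB\nabla\eta\cdot\nabla\eta
+ps\,\partial_\nu(\eta^2)-x\cdot\nabla(\eta^2)-a\eta^2\bigr\}.
\end{align*}
The ball $B_{2^{-N}}$ contributes $-aD_N$ to the last integral, and
$B_{1/2}\setminus B_{1/4}$ contributes $O(D_0)$. On $T_N$ the expression in
braces equals
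\[
r^{-a}\Bigl(\frac{a^2}4\mu\bigl(1+(p-2)\mu\bigr)-pa\mu\Bigr)=-r^{-a}G(\mu).
\]
With $\bar r=\max\{r,2^{-N}\}$, the error satisfies
\[
\cE(\eta x,s\eta)\le C\int_{B_{1/2}}\bar r^{\,1-a}(W+\bar rm)
\le C\sum_{i=1}^N2^{-i(1-a)}\int_{B_{2^{-i}}}(W+2^{-i}m).
\]
Now \eqref{local} gives \eqref{dyadic}. Since $Q\ge0$ and $G\ge-\tau$, we
deduce $D_N\le C\sum_{i<N}(2^{-i}+\tau)D_i$, which is trivially true for
$N=1$ as well. The discrete Gronwall inequality gives \eqref{growth}.
\end{proof}

\section{Critical sequences with small radial derivative}\label{sec:cone}

In this section we localize the term $Q(w\eta_N,w\eta_N)$ and prove the
first rigidity result. Write $\R^n_*=\R^n\setminus\{0\}$.

For an open set $U\Subset B_R\setminus\{0\}$, let $\cQ(u,U)$ be the least
nonnegative number such that
\[
Q(r^{-a/2}w,q\phi)^2\le\cQ(u,U)\,Q(q\phi,q\phi)
\]
for all admissible $\phi$ supported in $U$. Like $E$, this quantity is
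invariant under dilations. Functions with disjoint supports are orthogonal
for $Q$. So if $R=1$, Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_i\cQ(u,U_i)\le Q(w\eta_N,w\eta_N)
\qquad\text{for disjoint open sets }U_i\subset T_N .
\end{equation}

Consider solutions $u_j$ with data $p_j,A_j,f_j$, normalized in $B_{R_j}$.
We call $(u_j)$ a \textbf{critical sequence} if $R_j\to\infty$, the
exponents $p_j$ converge in $(1,n)$, and
\[
\sup_{\rho>0}\limsup_{j\to\infty}E(u_j,\rho)<\infty,\qquad
\cQ(u_j,U)\to0\quad\text{for every }U\Subset\R^n_* .
\]
We often omit the index $j$. Constants may now depend on the sequence and
on the compact set under consideration.

By \eqref{local}, $W(1+|D\nu|^2)$ and $m$ are bounded in
$L^1_\loc(\R^n)$. Also $\varepsilon\to0$. Thus \eqref{normal} gives
$Q(q\phi,q\phi)\le C\|\phi\|_*^2$ for $\phi$ supported in a fixed
$U\Subset\R^n_*$. Put $\eta=r^{-a/2}$. Evaluating $Q(w\eta,q\phi)$ first by
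\eqref{normal} and then by \eqref{dilation}, we find that, uniformly in such
$\phi$,
\begin{align}
\int W\bigl\{\cB\nabla(s\eta)\cdot\nabla\phi
-s\eta\phi\,\cB\nabla\nu_k\cdot\nabla\nu_k\bigr\}&=o(1)\|\phi\|_*,
\label{crit1}\\
\int W\bigl\{(p-1)\partial_\nu(\eta\phi)-H\eta\phi
+\cB\nabla\eta\cdot(s\nabla\phi-\phi\nabla s)\bigr\}&=o(1)\|\phi\|_* .
\label{crit2}
\end{align}

We shall use the following form of Allard's strong constancy lemma
\cite{allard}.

\begin{lemma}\label{lem:allard}
Let $g_j\in W^{1,1}(\R^n)$ satisfy $\nabla g_j=h_j+e_j$, where $g_j,h_j,e_j$
are supported in a fixed closed ball $K$. Suppose that $h_j$ is bounded in
$L^1$, and that $|\int e_j\psi|\le o(1)\|\psi\|_{C^1(K)}$ uniformly in
$\psi\in C^1(K)$. Then a subsequence of $g_j$ converges in measure.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $e_j=\pi_j^0+\dv\pi_j$, where $\pi_j^0$ and
$\pi_j$ are vector and matrix measures on $K$ whose total variations tend to
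zero. We mollify at a scale so small that $g_j$ changes by $o(1)$ in $L^1$,
and may then assume that everything is smooth. We have
\[
g_j=\Delta^{-1}\dv(h_j+\pi_j^0)+\Delta^{-1}\dv\dv\pi_j .
\]
The first term is precompact in $L^1_\loc$, because the kernel of
$\Delta^{-1}\dv$ is locally integrable. The second tends to zero in measure
by the Calder\'on--Zygmund weak $(1,1)$ estimate.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $n\ge3$ and let $(u_j)$ be a critical sequence. If $W_j\mu_j\to0$ in
$L^1_\loc(\R^n_*)$, then $W_j\to0$ in $L^1_\loc(\R^n_*)$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence. All convergence below is
local in $\R^n_*$, and $\psi\in C_c^\infty(\R^n_*)$ is nonnegative.

\medskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{small-s}
W|\nabla s|+W|s|(1+|D\nu|)\longrightarrow0\quad\text{in }L^1 .
\end{equation}
For the second term this follows from the hypothesis and the
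Cauchy--Schwarz inequality. For the first, fix $\kappa>0$ and take
$\phi=\psi\max\{-\kappa,\min\{s,\kappa\}\}$ in \eqref{crit1}. All terms
except the one displayed below are bounded by $C\kappa W(1+|D\nu|^2)$, so
\[
\int_{\{|s|<\kappa\}}W\eta\psi\,\cB\nabla s\cdot\nabla s\le C\kappa+o(1).
\]
Moreover $\int_{\{|s|\ge\kappa\}}W\psi\to0$, and $W|\nabla s|^2$ is bounded
in $L^1$. The Cauchy--Schwarz inequality on the two sets gives
$\limsup\int W|\nabla s|\psi\le C\sqrt\kappa$. This proves \eqref{small-s}.

\medskip\noindent\textbf{Step 2.} We show that $W_j$ is locally
equi-integrable. Fix a ball $K$ containing the support of $\psi$, and choose
the primitive $F_j$ so that $P$ has mean zero on $K$. By
Lemma~\ref{lem:local}, $P$ is bounded in $L^{n/(n-1)}(K)$. Since
$x^\top\cdot\nabla u=0$, \eqref{kinematics} and \eqref{P} give
\[
x^\top\cdot\nabla P=(p-1)W(\partial_\nu s-1)
+O\bigl(\varepsilon W(1+|D\nu|)\bigr).
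\]
Hence $x^\top\cdot\nabla P+(p-1)W\to0$ in $L^1$ by Step~1. For $M\ge1$ put
\[
\Theta=\chi\Bigl(\frac W{\sqrt{M^2+P^2}}\Bigr),\qquad
K_M=K\cap\bigl\{W\ge\sqrt{M^2+P^2}\bigr\}.
\]
Both $|x^\top\cdot\nabla W|$ and $|\nabla P|$ are at most $CW(1+|D\nu|)$.
Therefore
\[
|\dv(\psi\Theta x^\top)|\le C(1+|D\nu|)\mathbf 1_{K_M},
\]
with $C$ independent of $M$. On $K_M$ we have $|P|\le W$, and
$|K_M|\le C/M$. Consequently
\begin{align*}
(p-1)\int\psi\Theta W&=\int P\dv(\psi\Theta x^\top)+o(1)\\
&\le C\Bigl(\int_{K_M}|P|\Bigr)^{1/2}
\Bigl(\int_KW(1+|D\nu|)^2\Bigr)^{1/2}+o(1)
\le CM^{-\frac1{2n}}+o(1).
\end{align*}
For fixed $M$, the remaining part $(1-\Theta)W\le2(M+|P|)$ is
equi-integrable on $K$. As $M$ is arbitrary, the claim follows.

\medskip\noindent\textbf{Step 3.} We pass to the limit. By
\eqref{kinematics},
\begin{equation}\label{DWnu}
D(W\nu)=W\Bigl(S+b\otimes\nu+p\,\nu\otimes b
-\frac p{p-1}H\nu\otimes\nu\Bigr)+e,
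\end{equation}
where $e=\bigl(\partial_\nu W+\frac p{p-1}WH\bigr)\nu\otimes\nu$. Take
$\phi=\varphi\nu_i\nu_k/\eta$ in \eqref{crit2}, with $\varphi\in C^1_c(U)$
and $U\Subset\R^n_*$. The term containing $\cB$ is
$o(1)\|\varphi\|_{C^1}$ by \eqref{small-s}. Integrating the first term by
parts, we obtain
\[
\Bigl|\int e_{ik}\varphi\Bigr|\le o(1)\|\varphi\|_{C^1}.
\]
So Lemma~\ref{lem:allard} applies to the components of $\psi W_j\nu_j$. By
Step~2, a subsequence of $W_j\nu_j$ converges almost everywhere and in $L^1$.
From now on $p=\lim p_j$, and we write the limit as $W\nu$, with $W\ge0$ and
$|\nu|=1$.

We may assume that $\sqrt{W_j}\,S_j$ and $\sqrt{W_j}\,b_j$ converge weakly
in $L^2$. On $\{W>0\}$, denote the limits by $\sqrt W S$ and $\sqrt Wb$, and
put $H=\tr S$. Note that $\sqrt{W_j}\,h(\nu_j)\to\sqrt Wh(\nu)$ strongly in
$L^2$ for every continuous $h$. Hence \eqref{DWnu} holds for the limit, with
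$e=0$. For the same reason, and by \eqref{small-s}, on $\{W>0\}$ the matrix
$S$ is symmetric and
\begin{equation}\label{limit-rel}
S\nu=0,\qquad b\cdot\nu=0,\qquad x\cdot\nu=0,\qquad x\cdot b=-1 .
\end{equation}
Finally, \eqref{tangential} and \eqref{small-s} give
\begin{equation}\label{homogeneity}
\int W\bigl((n-p)\psi+x\cdot\nabla\psi\bigr)=0 .
\end{equation}

\medskip\noindent\textbf{Step 4.} Let $V=\sqrt W\nu$. Compose
$W\nu\in W^{1,1}_\loc$ with the map $y\mapsto y(|y|^2+\kappa^2)^{-1/4}$ and
let $\kappa\downarrow0$. The derivatives are dominated by
$C\sqrt W(|S|+|b|)\in L^2_\loc$. Thus $V\in W^{1,2}_\loc(\R^n_*)$ and
\[
DV=\sqrt W\Bigl(S+b\otimes\nu+\frac p2\,\nu\otimes b
-\frac p{2(p-1)}H\nu\otimes\nu\Bigr).
\]
Every $W^{1,2}$ vector field satisfies
$(\dv V)^2-\tr\bigl((DV)^2\bigr)=\dv\bigl(V\dv V-(DV)V\bigr)$ in
distributions. For our field this says
\[
-W\Bigl(\frac{H^2}{p-1}+|S|^2+p|b|^2\Bigr)=\dv\bigl(W(H\nu-b)\bigr).
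\]
Test with $r^2\psi$, where $\psi$ is radial. By \eqref{limit-rel} we have
$r^2|b|^2\ge1$ and $x\cdot(H\nu-b)=1$. Using \eqref{homogeneity}, we find
\[
p\int W\psi\le\int W(2\psi+x\cdot\nabla\psi)=(2-n+p)\int W\psi .
\]
Since $n\ge3$, it follows that $W=0$.
\end{proof}

\section{Radial symmetry of critical sequences in dimension ten}
\label{sec:ten}

In this section $n=10$. We show that critical sequences of type I with
$p_j\to2$ become radial. We use the coordinates $t=\log r$ and
$\theta=x/r$, in which $r^2\Delta=\partial_t^2+8\partial_t+\Delta_\theta$.
We first classify the possible limits.

\begin{lemma}\label{lem:wave}
Let $u\in W^{1,2}_\loc(\R^{10})$ be superharmonic, with
$\sup_{\rho>0}\rho^{-8}\int_{B_\rho}|\nabla u|^2<\infty$. Suppose that
$3u_{tt}=\Delta_\theta u$ in distributions in $\R^{10}_*$, and that
\begin{equation}\label{stationary}
\int u_iu_k\,\partial_iX^k\,dx=0
\qquad\text{for all }X\in C_c^\infty(\R^{10}_*;\R^{10})
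\text{ with }\dv X=0 .
\end{equation}
Then $u=\gamma_0+\gamma\log r$ for some constants $\gamma_0,\gamma$.
\end{lemma}

\begin{proof}
Put $\lambda_l=l(l+8)$ and $\omega_l=\sqrt{\lambda_l/3}$. Expansion in
spherical harmonics gives
\[
u=\gamma_0+\gamma t+v,\qquad
v=\sum_{l\ge1}\bigl(e^{i\omega_lt}Y_l+e^{-i\omega_lt}\,\overline{Y_l}\bigr),
\qquad\sum_{l\ge1}\lambda_l\|Y_l\|_{L^2}^2<\infty,
\]
where $Y_l$ is a complex spherical harmonic of degree $l$. The series for
$v_t$ and $\nabla_\theta v$ converge in $L^2(\Sph^9)$, uniformly in $t$.

If $\gamma=0$, the nonpositive measure $r^2\Delta u=4u_{tt}+8u_t$ has zero
spherical means, so it vanishes. Then
$(-4\omega_l^2+8i\omega_l)Y_l=0$ for every $l$, and $v=0$. We therefore
assume $\gamma\ne0$.

Fix $l\ge1$ and put $Y=\overline{Y_l}$. For $\varphi\in C_c^\infty(\R;\mathbb C)$
let
\[
X=r^{-7}(\alpha\theta+\beta),\qquad \alpha=\lambda_l\varphi(t)Y,\qquad
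\beta=(\varphi'+2\varphi)(t)\nabla_\theta Y .
\]
Then $r^8\dv X=\alpha_t+2\alpha+\dv_\theta\beta=0$, and \eqref{stationary}
becomes
\begin{equation}\label{cylinder}
\begin{aligned}
\int_\R\int_{\Sph^9}\bigl\{&(\alpha_t-7\alpha)u_t^2
+u_t\nabla_\theta u\cdot(\beta_t-8\beta+\nabla_\theta\alpha)\\
&+\alpha|\nabla_\theta u|^2
+\nabla_\theta\beta(\nabla_\theta u,\nabla_\theta u)\bigr\}\,d\theta\,dt=0 .
\end{aligned}
\end{equation}
Choose $\varphi(t)=T^{-1}\varphi_0(t/T)e^{-i\omega_lt}$ with
$\int\varphi_0=1$, and let $T\to\infty$. Terms in which $\varphi_0$ is
differentiated tend to zero, and so do terms with nonzero total frequency in
$t$. By the uniform convergence of the series, we may compute the limit term
by term.

The term with $\gamma^2$ vanishes, because $Y$ has mean zero. With
$z=i\omega_l$, the terms linear in $v$ converge to
\begin{equation}\label{linear}
\gamma\lambda_l\bigl\{-2z(z+7)-(2-z)(z+8)+\lambda_l\bigr\}\|Y_l\|_{L^2}^2
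=4\gamma\lambda_l\bigl(\omega_l^2-4-2i\omega_l\bigr)\|Y_l\|_{L^2}^2 .
\end{equation}

A term quadratic in $v$ involves $Y$ and two harmonics $Y',Y''$ of degrees
$l',l''\ge1$. Its integral over the sphere is a multiple of $\int YY'Y''$.
This follows by integration by parts from the following identities on the
sphere:
\begin{gather*}
2\nabla Y'\cdot\nabla Y''=(\Delta+\lambda_{l'}+\lambda_{l''})(Y'Y''),\\
2\nabla^2Y(\nabla Y',\nabla Y'')
=\nabla Y'\cdot\nabla(\nabla Y\cdot\nabla Y'')
+\nabla Y''\cdot\nabla(\nabla Y\cdot\nabla Y')
-\nabla Y\cdot\nabla(\nabla Y'\cdot\nabla Y'').
\end{gather*}
If the total frequency is zero, then one of
$\omega_l,\omega_{l'},\omega_{l''}$ is the sum of the other two. Now
$\omega_k$ is increasing and $\omega_k/k$ is strictly decreasing, so
$\omega_{k+k'}<\omega_k+\omega_{k'}$ for $k,k'\ge1$. Hence one of the three
degrees is strictly larger than the sum of the other two. A spherical
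harmonic is orthogonal to all polynomials of lower degree, so
$\int YY'Y''=0$.

Thus the quadratic terms contribute nothing, and \eqref{linear} must
vanish. Its imaginary part shows that $Y_l=0$.
\end{proof}

\begin{proposition}\label{prop:ten}
Let $n=10$, and let $(u_j)$ be a critical sequence of type I with $p_j\le2$
and $p_j\to2$. Then $W_j(1-\mu_j)\to0$ in $L^1_\loc(\R^{10})$.
\end{proposition}

\begin{proof}
Again we may pass to subsequences.

\medskip\noindent\textbf{Step 1.} By \eqref{local}, $W_j\nu_j$ is bounded in
$W^{1,1}_\loc$. So it converges almost everywhere along a subsequence, and
$W_j$ is bounded in $L^{10/9}_\loc$. In particular $q_j$ is bounded in
$L^{11/5}_\loc$ for large $j$. Hence $\nabla u_j\to\nabla u$ in $L^2_\loc$
for some $u$, we have $|\nabla u|\nabla u\in BV_\loc$, and
\begin{equation}\label{powers}
q_j^{p_j/2}\to|\nabla u|,\qquad q_j^{2-p_j/2}\to|\nabla u|
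\qquad\text{in }L^2_\loc .
\end{equation}
Since $u_j\in W^{2,p_j}_\loc$, the second inequality in \eqref{one-sided}
holds almost everywhere. Moreover
$q_j|D\nu_j|=q_j^{1-p_j/2}\sqrt{W_j}\,|D\nu_j|$ is bounded in $L^1_\loc$.
Testing that inequality with a cutoff bounds $D^2u_j$ in $L^1_\loc$, so
$\nabla u\in BV_\loc$.

The limit $u$ is superharmonic because $f_j\ge0$, and it inherits the energy
bound in Lemma~\ref{lem:wave}. Testing \eqref{pde} with $X\cdot\nabla u_j$,
where $\dv X=0$, gives
\[
\int\cF_{z_i}(x,\nabla u_j)\,\partial_ku_j\,\partial_iX^k
=\int X\cdot\cF_x(x,\nabla u_j).
\]
In the limit this is \eqref{stationary}. It remains to prove the wave
equation. Lemma~\ref{lem:wave} then gives $\nabla_\theta u=0$, and the
proposition follows from the strong convergence.

\medskip\noindent\textbf{Step 2.} Let
$\cD=r^{-2}(\Delta_\theta-3\partial_t^2)$. In Cartesian coordinates this
operator has principal matrix $g=I-4\theta\otimes\theta$, smooth
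coefficients in $\R^{10}_*$, and no zeroth order term.

In \eqref{crit2} we may replace $W$ by $q^2$, at the cost of another error
$o(1)\|\phi\|_*$. Indeed $|W-q^2|=\sqrt W\,|q^{p/2}-q^{2-p/2}|$, and we use
\eqref{powers} and the $L^2$ bound for $\sqrt W(1+|D\nu|)$. We may also
replace $p$, $\cB$, $\eta$ by $2$, $I$, $r^{-4}$. After integration by
parts, the resulting integral is
\[
-\int q\phi\bigl\{2r^{-4}\Delta u_j+2\nabla w\cdot\nabla r^{-4}
+w\Delta r^{-4}\bigr\}=-2\int r^{-4}q\phi\,\cD u_j,
\]
because $w=\partial_tu_j$ and $\Delta r^{-4}=-16r^{-6}$. Taking for $\phi$ a
test function multiplied by $\nu_l$ or by $1$, we obtain
\begin{equation}\label{two-limits}
(\partial_lu_j)\,\cD u_j\to0,\qquad |\nabla u_j|\,\cD u_j\to0
\qquad\text{in distributions in }\R^{10}_* .
\end{equation}

\medskip\noindent\textbf{Step 3.} We deduce that $\cD u=0$. For $v=u_j$,
\begin{align}
v_l\,\cD v&=\partial_i\Bigl(g^{ik}v_kv_l
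-\tfrac12\delta_{il}\,g\nabla v\cdot\nabla v\Bigr)+\Gamma_l(x,\nabla v),
\label{stress}\\
|\nabla v|\,\cD v&=\tfrac12\dv\bigl(|\nabla v|\,g\nabla v\bigr)
+O\bigl(q_j^2(1+|D\nu_j|)\bigr),\label{entropy}
\end{align}
where $\Gamma_l$ is a fixed quadratic form with smooth coefficients. For
\eqref{entropy}, use \eqref{kinematics} and note that $v_{\nu\nu}$ has the
same coefficient on both sides. The remainder in \eqref{entropy} is the
product of $q_j^{2-p_j/2}$ and a function bounded in $L^2_\loc$, so it is
bounded in $L^{1+\kappa}_\loc$ for some $\kappa>0$. Therefore
\begin{equation}\label{no-jump}
\dv\bigl(|\nabla u|\,g\nabla u\bigr)\in L^1_\loc(\R^{10}_*).
\end{equation}
By \eqref{two-limits} and strong convergence, the right side of
\eqref{stress} vanishes for $v=u$.

Put $z=\nabla u\in BV_\loc$. Let $\bar z$ be the approximate limit of $z$
off the jump set, and the mean of the traces $z^\pm$ on it. The products
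$z_kz_l$ are Lipschitz functions of $|z|z$, so they belong to $BV_\loc$. We
use two standard facts \cite[Proposition~3.92, Remark~3.93, and
Theorem~3.96]{afp}. First, the diffuse (nonjump) parts of the derivatives of
two $BV$ functions agree on the set where their approximate limits agree.
Second, the chain rule gives
\[
D(z_kz_l)=\bar z_kDz_l+\bar z_lDz_k .
\]
Boundedness of $z$ is not needed here: the jump parts agree directly, and
for the diffuse parts one truncates the product and applies the first fact
on each set $\{|\bar z|<M\}$.

Since $Dz$ is symmetric, \eqref{stress} for $u$ now reads
$\bar z\,\cD u=0$. The diffuse part of the measure $\cD u$ therefore
vanishes on $\{\bar z\ne0\}$. By the first fact, it vanishes on
$\{\bar z=0\}$ too. The jump part can only charge points where $z^-=-z^+$.
The jump of a gradient is normal to the jump set, so at almost every such
point $z^\pm=\pm\sigma\mathbf n$, where $\mathbf n$ is the unit normal and
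$\sigma\ne0$. There the density of $\cD u$ is
$2\sigma\,g\mathbf n\cdot\mathbf n$, while \eqref{no-jump} gives
$2|\sigma|\sigma\,g\mathbf n\cdot\mathbf n=0$. Hence $\cD u=0$.
\end{proof}

\section{Energy decay and interior estimates}\label{sec:interior}

In this section we combine the two rigidity results with
Lemma~\ref{lem:dyadic}, and then prove Theorems~\ref{thm:main}
and~\ref{thm:sign}.

\begin{proposition}\label{prop:decay}
There is an absolute constant $\delta\in(0,1)$ such that the following
holds. Let $n\ge3$ and $1<p<n$ satisfy \eqref{new-range}. Let $u$ be
normalized in $B_1$, and of type I if $n=10$ and $p<2$. Then
\begin{equation}\label{halving}
\min_{1\le i\le N}D_i\le\tfrac12D_0
\end{equation}
for an integer $N$ depending only on $n$ and $p$.
\end{proposition}

\begin{proof}
If no $N$ works for a given pair $(n,p)$, then for every $N$ there is a
normalized solution with
\begin{equation}\label{slow}
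D_0=1,\qquad D_i>\tfrac12\quad(1\le i\le N).
\end{equation}

\medskip\noindent\textbf{Step 1.} Fix $n$ and $M\ge1$. Let $v_j$ be
normalized in $B_1$, with exponents $p_j$ converging in $(1,n)$. Suppose that
$v_j$ satisfies \eqref{slow} with $N=N_j\to\infty$, and that
$\tau_jN_j\le CM$. We omit the index $j$ where possible. By \eqref{growth}
and \eqref{dyadic},
\begin{equation}\label{bounded}
\max_{i\le N}D_i+Q(w\eta_N,w\eta_N)+\int_{T_N}r^{-a}WG_+(\mu)\le C_M,
\end{equation}
where $G_+=\max\{G,0\}$ and $C_M$ is independent of $j$.

Put $\ell=\lfloor N^{1/3}\rfloor$ and
$U_i=\{2^{-i-\ell}<r<2^{-i+\ell}\}$. Call $i$ \emph{good} if
$\ell+2\le i\le N-\ell$ and
\[
\cQ(v_j,U_i)+\int_{U_i}r^{-a}WG_+(\mu)\le\frac1\ell .
\]
The annuli $U_i$ with $i$ in one residue class modulo $2\ell$ are disjoint.
By \eqref{bessel} and \eqref{bounded}, all but $O(\ell^2)=o(N)$ of the
indices $0\le i\le N$ are good.

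For any choice of good indices $i_j$, the functions
$u_j(x)=v_j(2^{-i_j}x)$ form a critical sequence. For this sequence,
\begin{equation}\label{good}
W_j(G_j)_+(\mu_j)\to0\ \text{ in }L^1_\loc(\R^n_*),\qquad
W_j\not\to0\ \text{ in }L^1_\loc(\R^n_*).
\end{equation}
The second assertion holds because
$\int_{B_{2^k}\setminus B_1}W_j\ge2^{ka_j-1}-C_M$ for each fixed $k$ and
all large $j$.

\medskip\noindent\textbf{Step 2.} Suppose that $(n,p)$ is such that $G>0$
on $(0,1]$. By \eqref{G}, this is the case when $p\ge2$ and \eqref{optimal}
holds, and also when $p<2$ and $n\le5p$. We claim that \eqref{halving}
holds, for both types, for every exponent in a neighborhood of $p$.

Otherwise it fails for some exponents $p_j\to p$. Since $\tau_j\to0$, we can
choose $N_j\to\infty$ with $\tau_jN_j\le1$ and apply Step~1. For every
$\kappa>0$, the polynomials $G_j$ are uniformly positive on $[\kappa,1]$ for
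large $j$. So the first assertion of \eqref{good} gives $W_j\mu_j\to0$ in
$L^1_\loc(\R^n_*)$. By Proposition~\ref{prop:cone}, this contradicts the
second assertion.

\medskip\noindent\textbf{Step 3.} Let $n=10$. We claim that
\eqref{halving} holds for type I whenever $p<2$ is close enough to $2$.
Otherwise it fails for $p_j=2-\vartheta_j$ with $\vartheta_j\downarrow0$.
Here $a=8+\vartheta$ and
\[
G(\mu)=\vartheta\,\frac a4\,\mu(a\mu-5)\ge\vartheta\bigl(6-C(1-\mu)\bigr),
\qquad \tau\le C\vartheta .
\]
Fix $M\ge1$ and apply Step~1 with $N_j=\lfloor M/\vartheta_j\rfloor$. All
the integrals below refer to $v_j$. Let
$J_i=B_{2^{-i}}\setminus B_{2^{-i-1}}$. Proposition~\ref{prop:ten} applies
to every choice of good indices, so
\[
\max_{i\text{ good}}\int_{J_i}r^{-a}W(1-\mu)\longrightarrow0 .
\]
Each of the other $o(N)$ annuli contributes at most $2^aC_M$. Hence
$\int_{T_N}r^{-a}W(1-\mu)=o(N)$. On the other hand, \eqref{slow} and
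\eqref{bounded} give
\[
\int_{T_N}r^{-a}W\ge\sum_{i=2}^{N-1}\bigl(D_i-2^{-a}D_{i+1}\bigr)
\ge\frac{N-2}3-C_M .
\]
Since $\vartheta N\to M$, we conclude that
\[
\int_{T_N}r^{-a}WG(\mu)\ge2M-o(1).
\]
By \eqref{dyadic} and \eqref{growth}, the same integral is at most
$C\sum_i2^{-i}e^{C\vartheta i}$. For large $j$, this is bounded by an
absolute constant, independent of $M$. Choosing $M$ large gives a
contradiction.

\medskip
Finally, apply Step~2 at $p=n/5$ for $n=6,7,8,9$, and Step~3 for $n=10$.
We obtain $\delta\in(0,1)$ such that \eqref{halving} holds when
$6\le n\le10$ and $(n-\delta)/5<p<n/5$. Every other pair allowed in the
statement is covered directly by Step~2.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sign}]
First let $n\ge3$ and $n>p$, and let $v$ be as in
Proposition~\ref{prop:decay}. Each $v(2^{-i}\,\cdot)$ is again normalized in
$B_1$, so \eqref{halving} can be iterated. Since $\int_{B_\rho}W$ is
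nondecreasing in $\rho$, we get
\begin{equation}\label{power}
E(v,\rho)\le C\rho^{p\alpha}E(v,1)\quad(0<\rho\le1),
\qquad\alpha=\frac1{pN}.
\end{equation}

Now let $u$ be as in either theorem, and let $y\in B_{1/2}$. Following
\cite{luo}, put $T=A(y)^{1/2}$ and $v(x)=u(y+\rho_0Tx)$. Then $v$ is a
stable regular solution with nonlinearity $\rho_0^pf$ and coefficient matrix
$T^{-1}A(y+\rho_0Tx)T^{-1}$. If $\rho_0=\rho_0(n,\lambda,\Lambda,L)$ is small
enough, then $y+\rho_0TB_1\subset B_{5/8}$ and $v$ is normalized in $B_1$.
It is of type I in Theorem~\ref{thm:main} and of type II in
Theorem~\ref{thm:sign}. Changing variables in \eqref{power}, we obtain
\begin{equation}\label{morrey}
\int_{B_r(y)}|\nabla u|^p\le Cr^{n-p+p\alpha}\int_{B_{5/8}}|\nabla u|^p
\qquad(y\in B_{1/2},\ 0<r\le1/8).
\end{equation}
For $r\ge\rho_0\sqrt\lambda$ this only requires enlarging $C$.

If $n\le2$ or $n\le p$, we add variables, as in \cite{cms}. Let
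$n'=\max\{3,\lfloor p\rfloor+1\}$. Then $(n',p)$ satisfies
\eqref{old-range}. Regarded as a function on the unit ball of $\R^{n'}$,
$u$ solves \eqref{pde} with the matrix $A\oplus I$. The matrix $\cA$ is then
block diagonal, so stability in the sense of Section~\ref{sec:energy} is
preserved by Fubini's theorem. Estimate \eqref{morrey} in dimension $n'$
implies \eqref{morrey} in dimension $n$.

By Morrey's lemma, \eqref{morrey} gives
$[u]_{C^\alpha(B_{1/2})}\le C\|\nabla u\|_{L^p(B_{5/8})}$. This proves
Theorem~\ref{thm:sign}. If $f\ge0$, we apply \eqref{luo-energy} on finitely
many balls of radius $1/8$ centered in $B_{5/8}$. We find
$\|\nabla u\|_{L^p(B_{5/8})}\le C\|u\|_{L^1(B_1)}$, and both estimates of
Theorem~\ref{thm:main} follow.

For the last assertion of that theorem, let $2-\delta/5<p<2$. Then $p>9/5$,
so \eqref{optimal} implies $n\le10<5p+\delta$. For $p\ge2$ we have
$p+4p/(p-1)\le5p$.
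\end{proof}

\section{Sharpness of the assumptions on the coefficients}
\label{sec:examples}

In this section we prove Theorem~\ref{thm:examples}. We stabilize a
truncated logarithm by letting the nonlinearity and the coefficients
oscillate together.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Put $d=1$ in case (i) and $d=0$ in case (ii). Fix $j\ge2$ and let
$\rho=1/j$. Primes on radial functions denote $r$-derivatives.

\medskip\noindent\textbf{Step 1.} Let $h_1$ be a smooth convex function on
$[0,\infty)$, equal to $1$ on $[0,1]$ and to $r/2$ on $[3,\infty)$. Put
\[
h(r)=\rho h_1(r/\rho),\qquad y_0(r)=rh(r)^{-p}.
\]
Then $rh'\le h$, and $h$ is comparable to $\max\{r,\rho\}$. Let $\Sigma$ be
a smooth nonconstant $1$-periodic function which vanishes near the integers
and satisfies $|\Sigma|\le1$ and $|\Sigma'|<n-p$. For $K\ge1$ and a large
multiple $k$ of $j$, define
\begin{gather*}
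\sigma=k^{-d}\Sigma(kr)\mathbf 1_{\{r\ge\rho\}},\qquad\kappa=Kk^{2d-2},\qquad
y=y_0e^\sigma,\qquad z=y^{\frac1{p-1}},\qquad g=e^{-\kappa\sigma},\\
A=g^{2(p-1)/p}I,\qquad u(x)=\int_{|x|}^1\frac zg\,dr .
\end{gather*}
For $r\ge\rho$ we have
\[
\kappa\sigma=Kk^{d-2}\Sigma(kr),\qquad \kappa\sigma'^2=K\Sigma'(kr)^2 .
\]
So for fixed $K$ we can take $k$ so large that $|\kappa\sigma|\le1$ and
$\|A-I\|_{C^{1-d,1-1/j}}\le1/j$. Then $|\nabla u|\le C/r$ in $B_1$, and
$|\nabla u|\ge c/r$ for $r\ge\rho$, with constants independent of $j$. As
$p<n$, we get $\|u\|_{W^{1,p}(B_1)}\le C$ and $u(0)\ge c\log j$.

The flux in \eqref{pde} is $-y\,x/r$, so the left side of \eqref{pde} equals
\[
\Phi(r)=y'+\frac{n-1}ry
=e^\sigma h^{-p}\Bigl(n-p\frac{rh'}h+r\sigma'\Bigr).
\]
This function is constant on $[0,\rho]$, and $u$ is smooth with $u'<0$ on
$(0,1]$. Hence $\Phi=f(u)$ for some $f\in C^\infty(\R)$. In case (i) we have
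$|\sigma'|<n-p$, so $\Phi>0$ and $f$ can be taken positive.

\medskip\noindent\textbf{Step 2.} We choose $K$ and $k$ so that $u$ is
stable. Let $\xi\in\mathcal T_u$. In $B_\rho$ we have $f'(u)=0$. In the
annulus $\{\rho<r<1\}$ we have $f'(u)=-g\Phi'/z$, and $\xi$ is a $W^{1,2}$
function vanishing on $\partial B_1$. We discard the nonnegative
contributions of $B_\rho$ and of the angular derivatives. It then suffices
to show that
\[
\mathcal I=\int_\rho^1gr^{n-1}
\Bigl\{(p-1)z^{p-2}\xi'^2+\frac{\Phi'}z\xi^2\Bigr\}\,dr\ge0
\]
for all $\xi\in W^{1,2}(\rho,1)$ with $\xi(1)=0$. Write $\xi=z\phi$. We have
\[
(p-1)z^{p-2}\xi'^2=(p-1)z^p\phi'^2+y'(z\phi^2)',\qquad
r^{n-1}\Phi'=(r^{n-1}y')'-(n-1)r^{n-3}y .
\]
Integrating by parts, with $\omega=gr^{n-1}z^p$, we obtain
\[
\mathcal I=\int_\rho^1\omega\Bigl\{(p-1)\phi'^2
+\Bigl(\kappa\sigma'^2+\kappa\sigma'\frac{y_0'}{y_0}-\frac{n-1}{r^2}\Bigr)
\phi^2\Bigr\}\,dr-\rho^{n-1}y_0'(\rho)z(\rho)\phi(\rho)^2 .
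\]

From now on $c$ and $C$ may depend on $\rho$, but not on $K$ or $k$, and
$o(1)$ refers to $k\to\infty$ with $K$ fixed. We have $c\le\omega\le C$ on
$[\rho,1]$. Moreover $\omega=r^{n-1}y_0^{\bar p}e^{(\bar p-\kappa)\sigma}$,
where $\bar p=p/(p-1)$. The function
$\kappa\sigma'e^{(\bar p-\kappa)\sigma}$ has a primitive of size
$O(|\kappa\sigma|)=o(1)$. So, after one more integration by parts, the term
with $\kappa\sigma'y_0'/y_0$ is $o(1)\|\phi\|_{W^{1,2}}^2$. In the same way,
\[
\int_\rho^1\Sigma'(kr)^2\phi^2\,dr
=\Bigl(\int_0^1\Sigma'^2\Bigr)\int_\rho^1\phi^2\,dr
+o(1)\|\phi\|_{W^{1,2}}^2 .
\]
Therefore
\[
\mathcal I\ge c\int_\rho^1\phi'^2+(cK-C)\int_\rho^1\phi^2-C\phi(\rho)^2
-o(1)\|\phi\|_{W^{1,2}}^2 .
\]
Finally $\phi(\rho)^2\le2\|\phi\|_{L^2}\|\phi'\|_{L^2}$. Taking first $K$ and
then $k$ large gives $\mathcal I\ge0$.
\end{proof}

\end{document}
```

Correction to the source above: in the display labelled `P`, replace `\fr\!` with `\frac{p-1}{p}`, so that it reads $P=F(u)+(p-1)\mathcal F(x,\nabla u)=F(u)+\frac{p-1}{p}\,W\,(A\nu\cdot\nu)^{p/2}$.
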